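\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Val}{\mathrm{Val}}

\title{From Random Order to Adversarial Order:\\ Optimal Online Allocation with Traffic Spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With small bids, online budgeted allocation has competitive ratio $1$ in random order and $1-1/e$ in adversarial order. We determine the optimal ratio in between. Suppose that an adversary chooses the items and gives each one an arrival-time density on $[0,1]$ bounded by $\kappa$, so that traffic may spike to $\kappa$ times its average rate. We give an algorithm with ratio $1-(1-1/\kappa)^\kappa$ that knows neither the items nor the densities, and this is optimal for every integer $\kappa$. If a share $\lambda$ of the optimum comes from forecast traffic, the optimal ratio is $1-(1-\lambda)(1-(1-\lambda)/\kappa)^\kappa$. We also find the optimal ratio for every mixture of forecast traffic, unforecast random-order traffic and adversarial spikes. The algorithms come from a reduction to a trading game played by a single advertiser. The reduction is lossless in large markets: for any family of bounded spending profiles, the attainable guarantees are exactly those that satisfy a one-dimensional inequality.
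\end{abstract}

\section{Introduction}

In the \emph{Budgeted Allocation} or \emph{AdWords} problem, advertisers with budgets are known in advance, and impressions arrive one at a time together with the advertisers' bids. Each impression must be assigned on arrival, and the goal is to maximize revenue. We make the usual assumption that bids are small compared to budgets.

The two extreme arrival models are well understood. In adversarial order the optimal competitive ratio is $1-1/e$ \cite{MSVV,BJN}, and the same holds for Display Ads with free disposal \cite{FKMMP}. In random order the ratio tends to $1$ \cite{DH}. Real traffic fits neither model. News makes some queries surge and others fade, so early traffic is a poor sample of later traffic. Yet nobody controls the arrival of each individual query.

Mirrokni, Oveis Gharan and Zadimoghaddam \cite{MOZ} asked for one algorithm that does well at both extremes. Esfandiari, Korula and Mirrokni \cite{EKM} argued that the inputs in between matter most. In their model a share $\lambda$ of the optimum comes from correctly forecast traffic, and the rest comes from adversarial spikes. They proved an upper bound of $1-(1-\lambda)e^{\lambda-1}$ and gave algorithms that do not reach it. Their model also treats everything outside the forecast as fully adversarial, even a surge that lasts for half of the day. So how much does a spike really cost, as a function of how sharp it is and how much of the traffic it carries?

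\paragraph{Our Model and Results.}
Items arrive during the time interval $[0,1]$, and the algorithm can read the clock. An item is \emph{$\kappa$-smooth} if its arrival time is drawn independently from a density bounded by $\kappa$. The adversary chooses the items and a separate density for each, and reveals neither. Thus $\kappa=1$ is random order and $\kappa\to\infty$ is adversarial order. In between, there may be any number of overlapping spikes at unknown times. We prove three results.

\begin{enumerate}
\item \emph{Bounded spikes} (Section~\ref{sec:bounded}). If forecast items carry a share $\lambda\ge 0$ of the optimum and all other items are $\kappa$-smooth, we achieve the ratio
\[
1-(1-\lambda)\Bigl(1-\frac{1-\lambda}{\kappa}\Bigr)^{\kappa}.
\]
This is optimal for every integer $\kappa$. With no forecast, the ratios for $\kappa=1,2,3$ are $1$, $3/4$ and $19/27$. We know of no earlier guarantee above $1-1/e$ in this model, even for $\kappa=2$.

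\item \emph{Mixed traffic} (Section~\ref{sec:mixed}). Let forecast items carry a share $\lambda$ and unforecast random-order items a share $\mu$. Let the rest be adversarial items, which the algorithm cannot tell apart from the random-order ones. The optimal ratio is
\[
1-\mu'\Bigl(\lambda+\ln\frac{1-\lambda}{\mu'}\Bigr),\qquad \mu'=\max\{\mu,(1-\lambda)e^{\lambda-1}\}.
\]
With no forecast this is $1+\mu\ln\mu$ for $\mu\ge1/e$. At $\mu=0$ it equals the upper bound of \cite{EKM}.

\item \emph{Arbitrary timing models} (Section~\ref{sec:general}). Fix any family of bounded profiles according to which the optimum may spend a budget over time, and a target guarantee for each profile. We characterize when one online algorithm meets all the targets.
\end{enumerate}

The algorithms apply to weighted AdWords and to Display Ads. The first two hardness results hold for unweighted instances and randomized algorithms.

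Our results have two limitations besides the large-market assumption. First, unlike those of \cite{EKM}, our algorithms are tuned to the parameters $\kappa,\lambda,\mu$. If the shares are misjudged, the guarantee changes linearly in the error (Lemma~\ref{lem:forecast}). Second, for non-integer $\kappa$ we do not determine the optimal ratio of the $\kappa$-smooth model.

Our main technique replaces each advertiser by a \emph{trader}, who watches a sequence of rates and decides how much of its budget to invest at each. A real advertiser cannot choose how much it receives, so we place a small buffer between the two. Allocated impressions fill the buffer, the trader's investments drain it, and the level of the buffer is the rate. The advertiser then earns essentially whatever the trader gains, and it remains to solve a one-dimensional game.

\subsection{Other Related Work}

{\bf\noindent Between stochastic and adversarial input.}
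Feng and Niazadeh \cite{FN} proved that $1-(1-1/K)^K$ is optimal when the input arrives in $K$ batches, each seen in full before it is allocated. Our hard instance for integer $\kappa$ follows theirs. Our algorithm reaches the same ratio with no batching and no stage structure in the input. Kumar et al.\ \cite{KPSSV} attain $1-(1-\lambda)e^{\lambda-1}$ for unweighted fractional matching. The function $1+\mu\ln\mu$ appears as an upper bound in \cite{MRSS}, where $\mu$ measures traffic directed to a single agent. Non-uniform arrival orders for the secretary problem are studied in \cite{KKN}. Byzantine models \cite{BGSZ,AGMS} mix random-order and adversarial items as in Section~\ref{sec:mixed}, but their benchmark excludes the adversarial items, while ours includes them. Work on advice \cite{CJS,LMP} trades off the case of a correct prediction against that of an arbitrary one. Without small bids, even the ratio $1-1/e$ is unattainable in adversarial order \cite{PZ}.

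\medskip
{\bf\noindent Techniques.}
The buffer is a virtual queue, or equivalently a dual gradient step, as in \cite{TS,AD,BLM}. There the target spending rate is fixed in advance, whereas here a second online algorithm chooses it. Our game is a variant of one-way trading \cite{EFKT}, from which we take the idea of investing just enough to keep up with the benchmark. A different reduction from many inventories to one appears in \cite{LMSC}. Forecast items are allocated by maximizing a concave potential, as in \cite{EKM,FN}. Section~\ref{sec:general} uses the minimax and posterior-matching method of Kesselheim, Molinaro, Patton and Singla \cite{KMPS}.

\section{Preliminaries and Techniques}

\subsection{Model}

There is a finite set $R$ of \emph{resources}. Resource $r$ has budget $c_r>0$, and $B=\sum_r c_r$. Each item has a finite set of \emph{options} $a\in[0,\gamma]^R$, including $0$, where $\gamma\le1$ is known. This set is the \emph{type} of the item. An allocation picks one option per item. If the chosen options add up to the load vector $y$, the value is $\sum_r c_r\min(1,y_r)$.

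In Budgeted Allocation the resources are the advertisers, and giving item $i$ to advertiser $r$ with bid $w_{ir}$ adds $w_{ir}/c_r$ to $y_r$. Forbidding the last bid to overshoot a budget costs at most $\gamma B$. In Display Ads, advertiser $j$ pays for its $n_j$ heaviest impressions. If the possible weights are $0=w_0<w_1<\dots<w_L$, we use a resource $(j,l)$ of budget $n_j(w_l-w_{l-1})$ for each $l\ge1$. An impression of weight $w$ given to $j$ adds $1/n_j$ to every $(j,l)$ with $w_l\le w$.

\begin{definition}
The adversary fixes three disjoint sets of items in advance.
\begin{itemize}
\item The \emph{forecast} items $F$ are announced to the algorithm and arrive at arbitrary times.
\item The \emph{stochastic} items $S$ arrive at independent random times, each with its own density on $[0,1]$. Such an item is \emph{$\kappa$-smooth} if its density is at most $\kappa$.
\item The \emph{adversarial} items $A$ arrive at arbitrary times.
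\end{itemize}
The adversary breaks ties in time. The algorithm knows nothing about $S$, $A$ or the densities.
\end{definition}

We assume that no stochastic item has a type that occurs in $F$. Items need no labels: the algorithm regards the first arrivals of each forecast type as the forecast ones. This only exchanges identical items between $F$ and $A$. An i.i.d.\ forecast reduces to a fixed set $F$ under the long input condition of \cite{EKM}, by counting on slightly fewer than the expected number of items of each type.

\begin{definition}
A \emph{benchmark} is a fixed allocation $(a_i^*)$ of all the items, and $\OPT$ is its value. The \emph{credit} of item $i$ on resource $r$ is $o_{ir}=a^*_{ir}/\max(1,\sum_j a^*_{jr})$. For a set $X$ of items let $\Val(X)=\sum_r c_r\sum_{i\in X}o_{ir}$. We write $f_r,s_r,d_r$ for the total credit of $F,S,A$ on $r$, so that $f_r+s_r+d_r\le1$. If $s_r>0$, the \emph{profile} $\pi_r$ is the mixture of the densities of the items $i\in S$ with weights $o_{ir}/s_r$.
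\end{definition}

Our guarantees hold for every benchmark, in particular for an optimal one. They have an additive error of order $\gamma^{1/4}B$. Competitive ratios refer to the large-market limit, in which $\gamma^{1/4}B/\OPT\to0$ with $\kappa$ fixed. All $O(\cdot)$ terms hide absolute constants.

\subsection{Algorithms from Traders}

Fix a parameter $K\ge1$, and put
\[
\eps=\gamma^{1/4},\qquad n=\lceil K/\eps^2\rceil .
\]
Divide $[0,1]$ into $n$ consecutive \emph{slots} $I_1,\dots,I_n$ of length $1/n$.

\begin{definition}
A \emph{trader with capacity $h\le1$} is a deterministic online strategy for the following game. In each round it is shown a \emph{rate} $v\in[0,1]$ and invests an amount $b\ge0$. Its investments add up to at most $h$, and its \emph{gain} is $G=\sum bv$. Exactly $n$ rounds are announced as \emph{regular}, and the others as \emph{extra}.

Let $\Delta\ge0$ be the amount by which a round raises the largest rate shown so far, which is initially $0$. The trader is \emph{$K$-gentle} if it invests at most $K/n+e\Delta$ in a regular round and at most $e\Delta$ in an extra round.
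\end{definition}

We write $v^1,\dots,v^n$ for the regular rates and $v^{\max}$ for the largest rate of any round. For a density $\pi$ let $\langle\pi,v\rangle=\sum_k\pi(I_k)v^k$.

\paragraph{The buffer algorithm.}
Each resource $r$ has a reserved load $x_r\in[0,1]$ and its own $K$-gentle trader with capacity $1-x_r$. It keeps a load $y_r$, initially $x_r$, and a rate $v_r$, initially $0$. Once $y_r\ge1$, the resource is \emph{full} and $v_r$ is fixed at $1$ for good, overriding the updates below. To \emph{hold a round} for $r$, we show $v_r$ to its trader, observe the investment $b$, and set $v_r\leftarrow\max(0,v_r-b/\eps)$.
\begin{itemize}
\item When an item outside $F$ arrives, choose an option $a$ maximizing $\sum_r c_ra_r(1-v_r)$. For every $r$, set $y_r\leftarrow y_r+a_r$ and $v_r\leftarrow\min(1,v_r+a_r/\eps)$, and then hold an extra round.
\item At the end of each slot, hold a regular round for every $r$.
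\end{itemize}
Let $V=\sum_rc_r\min(1,y_r)$ at the end. Let $G_r$ be the gain of the trader of $r$, and let $v_r(i)$ be the value of $v_r$ just before item $i$ is allocated.

\begin{lemma}\label{lem:buffer}
For every outcome of the arrival times,
\[
V\ \ge\ \sum_r c_r\Bigl(x_r+G_r+\sum_{i\notin F}o_{ir}\bigl(1-v_r(i)\bigr)\Bigr)-4\eps B.
\]
Moreover $v_r(i)\le v_r^{\max}$, and $v_r(i)\le v_r^k+4\eps$ if $i$ arrives in slot $k$.
\end{lemma}

\begin{proof}
Let $a_i$ be the option chosen for item $i$, and define
\[
U_r=\min(1,y_r)-x_r-\sum_{i\notin F}a_{ir}\bigl(1-v_r(i)\bigr),
\]
where $y_r$ is the final load. By the choice of $a_i$, we have $\sum_rc_ra_{ir}(1-v_r(i))\ge\sum_rc_ro_{ir}(1-v_r(i))$. So the first claim follows once we show $U_r\ge G_r-4\eps$. Fix $r$ and drop the subscript.

Each increase of $v$ is shown to the trader at once. Hence, between items, $v$ is at most the largest rate shown so far, unless the resource was full from the start. This gives $v(i)\le v^{\max}$. It also gives $\Delta\le\gamma/\eps$ in every round before the resource is full. In those rounds $b\le\eps^2+e\eps^3\le4\eps^2$.

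Consider the items and rounds up to and including the item that fills the resource, or all of them if it is never full. Over these steps $\sum a\le2$ and $\sum b\le1$, so
\[
\frac{1}{2\eps}\Bigl(\sum a^2+\sum b^2\Bigr)\le\frac{2\gamma+4\eps^2}{2\eps}\le3\eps .
\]
For $z\in\{0,1\}$, follow the quantity $\frac\eps2(v-z)^2$ over these steps, applying the ordinary update also to the filling item. Clipping $v$ to $[0,1]$ does not increase it. So an item raises it by at most $a(v-z)+a^2/2\eps$ and a round by at most $-b(v-z)+b^2/2\eps$, where $v$ is the value before the step. The quantity starts at $\eps z/2$ and stays nonnegative. Therefore
\begin{equation}\label{eq:queue}
\sum a(v-z)\ \ge\ \sum b(v-z)-4\eps .
\end{equation}
If the resource is never full, then $U=\sum av$, and \eqref{eq:queue} with $z=0$ gives $U\ge G-4\eps$. Otherwise, \eqref{eq:queue} with $z=1$ gives
\[
U=1-x-\sum a(1-v)\ \ge\ 1-x-\sum b(1-v)-4\eps .
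\]
All later rounds have $v=1$, so the last sum may be extended to all rounds. The trader invests at most $1-x$ in total, and so again $U\ge G-4\eps$.

Finally, let $i$ arrive in slot $k$. If the resource is full by the end of the slot, then $v^k=1$. If nothing is invested between the arrival of $i$ and the $k$th regular round, then $v^k\ge v(i)$. Otherwise take the last extra round in this period with a positive investment. By gentleness its rate was a new record, so it was at least $v(i)$. That round lowered $v$ by at most $4\eps$, and $v$ did not fall again before the regular round.
\end{proof}

The next lemma is the only place where we use the randomness of the arrival times. It allows the rates to depend on these times in any way.

\begin{lemma}\label{lem:conc}
If $s_r>0$, then $\E\sum_{i\in S}o_{ir}v_r(i)\le s_r\,\E\langle\pi_r,v_r\rangle+(4+\sqrt{2K})\eps$.
\end{lemma}

\begin{proof}
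Let $L_k$ be the credit on $r$ of the stochastic items that arrive in slot $k$. Then $\E L_k=s_r\pi_r(I_k)$, and $\mathrm{Var}(L_k)\le\gamma\,\E L_k$ by independence. By Lemma~\ref{lem:buffer},
\[
\sum_{i\in S}o_{ir}v_r(i)\le\sum_kL_kv_r^k+4\eps\le s_r\langle\pi_r,v_r\rangle+\sum_k|L_k-\E L_k|+4\eps .
\]
The last sum has expectation at most $\sum_k\sqrt{\gamma\,\E L_k}\le\sqrt{\gamma n}\le\sqrt{2K}\,\eps$.
\end{proof}

\subsection{Reserving Budget for the Forecast}

Reserving load $x$ for the forecast leaves the trader less capacity, so it falls further behind its benchmark. Let $u(x)$ bound this shortfall. We call $u\colon[0,1]\to\mathbb R$ \emph{admissible} if it is convex, nondecreasing and continuously differentiable, and $u'(x)e^{-x}$ is nonincreasing.

\begin{lemma}\label{lem:forecast}
Let $u$ be admissible, $\sigma\ge0$ and $\lambda\in[0,1]$. Suppose that for each $x\in[0,1]$ there is a $K$-gentle trader with capacity $1-x$ whose gain always satisfies
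\begin{enumerate}
\item[(a)] $G\ge\langle\pi_r,v\rangle-u(x)+\sigma-\eps$ for every profile $\pi_r$ of the benchmark, and
\item[(b)] $G\ge v^{\max}-u(x)-\eps$, in case $A\ne\emptyset$.
\end{enumerate}
Put $m=1-\lambda$ and $\theta=u(\lambda)-\lambda m\,u'(\lambda)$. Then an online algorithm, determined by these traders, $u$ and $\lambda$, achieves
\[
\E[\ALG]\ge\OPT-m^2u'(\lambda)\Val(F)-\theta\,\Val(S\cup A)+\sigma\Val(S)-O(\sqrt K\,\eps B).
\]
If $\Val(F)=\lambda\,\OPT$, the right side equals $\bigl(1-m\,u(\lambda)\bigr)\OPT+\sigma\Val(S)-O(\sqrt K\,\eps B)$.
\end{lemma}

\begin{proof}
Let $H(x)=\max(0,u(x)-\theta)$. We first show that
\begin{equation}\label{eq:H}
(1-x)H(x)\le m^2u'(\lambda)\,x\qquad\text{for } 0\le x\le1 .
\end{equation}
Put $t=x-\lambda$. Since $u'(x)e^{-x}$ is nonincreasing, $u(x)-u(\lambda)\le u'(\lambda)(e^t-1)$ for either sign of $t$. From $(1-t)e^t\le1$ we get $m(e^t-1-t)\le e^t-1-t\le t(e^t-1)$, which rearranges to $(m-t)(e^t-1)\le mt$. As $1-x=m-t$,
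\[
(1-x)(u(x)-\theta)\le u'(\lambda)(m-t)(e^t-1+\lambda m)\le u'(\lambda)\bigl(mt+\lambda m(m-t)\bigr)=m^2u'(\lambda)\,x .
\]
This proves \eqref{eq:H}. In particular $H(0)=0$. Since $H$ is convex, $P(x)=1-H(x)/x$ is nonincreasing and extends continuously to $x=0$.

Let $\mathcal X$ be the set of vectors in $[0,1]^R$ that are dominated by the load vector of a fractional allocation of $F$. Before any arrival, the algorithm finds $x\in\mathcal X$ maximizing the concave function $\sum_rc_r\int_0^{x_r}P$. It rounds the corresponding fractional allocation independently, item by item, and allocates the forecast items accordingly. For all other items it runs the buffer algorithm with reserved loads $x$.

The rounded forecast load $X_r$ has mean $\bar x_r\ge x_r$ and variance at most $\gamma\bar x_r$. So, for $x_r>0$,
\[
\E(x_r-X_r)^+\le\E\,|x_r-X_rx_r/\bar x_r|\le\sqrt\gamma .
\]
Hence $\E[\ALG]\ge\E V-\eps B$.

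The vector $(f_r)$ lies in $\mathcal X$, so the optimality of $x$ gives $\sum_rc_rP(x_r)(x_r-f_r)\ge0$. Since $x_r=H(x_r)+x_rP(x_r)$, we obtain
\[
\sum_rc_rx_r\ge\sum_rc_r\bigl(H(x_r)+f_rP(x_r)\bigr).
\]
Next, $G_r\ge(s_r+d_r)G_r$. Apply (a) to the term $s_rG_r$ and (b) to the term $d_rG_r$. Lemmas~\ref{lem:buffer} and~\ref{lem:conc} then give
\[
\E V\ge\sum_rc_r\Bigl(H(x_r)+f_rP(x_r)+(s_r+d_r)\bigl(1-u(x_r)\bigr)+\sigma s_r\Bigr)-O(\sqrt K\,\eps B).
\]
Finally, $H(x_r)\ge(f_r+s_r+d_r)H(x_r)$. The coefficient of $f_r$ becomes $H+P$, which is at least $1-m^2u'(\lambda)$ by \eqref{eq:H}. The coefficient of $s_r+d_r$ becomes $1-u+H$, which is at least $1-\theta$. The last claim of the lemma follows from $\lambda m^2u'(\lambda)+m\theta=m\,u(\lambda)$.
\end{proof}

\section{Budgeted Allocation with Bounded Spikes}\label{sec:bounded}

In this section every item outside the forecast is $\kappa$-smooth. We give the algorithm in Section~\ref{sec:boundedalg} and the matching upper bound in Section~\ref{sec:boundedhard}.

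\subsection{The Algorithm}\label{sec:boundedalg}

\begin{theorem}\label{thm:bounded}
For every real $\kappa\ge1$ and every $\lambda\in[0,1]$ there is an online algorithm with the following guarantee. If all items outside $F$ are $\kappa$-smooth and $\Val(F)=\lambda\,\OPT$, then
\[
\E[\ALG]\ge\Bigl(1-(1-\lambda)\Bigl(1-\frac{1-\lambda}{\kappa}\Bigr)^{\kappa}\Bigr)\OPT-O(\sqrt\kappa\,\gamma^{1/4}B).
\]
It suffices that $A=\emptyset$ and that each profile $\pi_r$, rather than each item's density, is at most $\kappa$.
\end{theorem}

A profile bounded by $\kappa$ can do no better than to use the best $1/\kappa$ fraction of the slots. Our trader keeps track of those rates and invests just enough to match every improvement in them.

\begin{lemma}\label{lem:trader1}
Let $K=\kappa$ and $h\in[0,1]$. There is a $\kappa$-gentle trader with capacity $h$ such that $G\ge\langle\pi,v\rangle-(1-h/\kappa)^\kappa$ for every density $\pi\le\kappa$.
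\end{lemma}

\begin{proof}
Let $u_0=(1-h/\kappa)^\kappa$. The trader ignores extra rounds. It keeps a \emph{pool} of values of total mass $1$, all initially equal to $u_0$. In a regular round with rate $v$, it inspects the mass $\kappa/n\le1$ of the pool that has the lowest values. Each inspected value $w<v$ is raised to $v$, and the trader invests $\xi=1-w/v$ per unit of that mass. For inspected values $w\ge v$ we put $\xi=0$. The investment of the round is at most $\kappa/n$, so the trader is $\kappa$-gentle.

Raising $w$ to $v$ gains $\xi v=v-w$ per unit of mass. Hence $G+u_0$ is the mean of the final pool. Each update amounts to inserting mass $\kappa/n$ at the value $v$ and then deleting the lowest mass $\kappa/n$. So the final pool is the top unit of mass among the initial pool and everything inserted. The masses $\pi(I_k)\le\kappa/n$ at the values $v^k$ form one unit of inserted mass. Therefore $G+u_0\ge\langle\pi,v\rangle$.

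It remains to bound the total investment $T$. The total inspected mass is $\kappa$, so the average of $\xi$ over it is $T/\kappa$. If $u_0=0$, then $\kappa=h=1$ and $T\le1$. Otherwise, each unit of inspected mass raises the mean logarithm of the pool by $-\ln(1-\xi)$. This mean starts at $\ln u_0$ and never exceeds $0$. By Jensen's inequality,
\[
-\kappa\ln(1-T/\kappa)\le-\ln u_0=-\kappa\ln(1-h/\kappa),
\]
and so $T\le h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $u(x)=(1-(1-x)/\kappa)^\kappa$. This function is convex and nondecreasing, and $(\ln u')'(x)=(\kappa-1)/(\kappa-1+x)\le1$ for $x>0$. So it is admissible. Apply Lemma~\ref{lem:forecast} with $\sigma=0$ and the traders of Lemma~\ref{lem:trader1}.
\end{proof}

\subsection{Hardness of Budgeted Allocation with Bounded Spikes}\label{sec:boundedhard}

We use nested instances, as in \cite{MSVV,EKM,FN}. Let $g_0,\dots,g_J$ be nonnegative rationals with sum $1$ and $g_J>0$, and put $\rho_l=g_l+\dots+g_J$. Take $N$ advertisers with budget $M$ each, where every $g_lN$ is an integer. Split them uniformly at random into groups $Y_0,\dots,Y_J$ of sizes $g_lN$. The items arrive in phases $0,\dots,J$. Phase $l$ has $g_lNM$ items, each with bid $1$ from the advertisers in $Y_l\cup\dots\cup Y_J$ and no other bids. Arrival times respect the order of the phases and are independent of the groups.

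The optimum assigns every item, so $\OPT=B=NM$ and phase $l$ has share $g_l$. The parameter $\gamma=1/M$ can be arbitrarily small. The items of phase $0$ do not depend on the groups, so they can serve as the forecast.

\begin{lemma}\label{lem:nested}
On this instance, every online algorithm has $\E[\ALG]\le\bigl(1-g_J\sum_{l<J}g_l/\rho_l\bigr)\OPT$.
\end{lemma}

\begin{proof}
Fix $l<J$. Condition on $Y_0,\dots,Y_{l-1}$, the arrival times and the algorithm's coins. This determines the assignment of phase $l$, while $Y_J$ is still a uniformly random subset of the $\rho_lN$ remaining advertisers. So in expectation at most $g_l(1-g_J/\rho_l)NM$ items of phase $l$ go to advertisers outside $Y_J$. No item of phase $J$ does, and $Y_J$ pays at most $g_JNM$ in total. Adding these bounds gives the claim.
\end{proof}

\begin{theorem}\label{thm:boundedhard}
For every integer $\kappa\ge1$ and rational $\lambda\in[0,1]$, no online algorithm has a better ratio than that of Theorem~\ref{thm:bounded}, even on unweighted instances.
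\end{theorem}

\begin{proof}
We may assume $m=1-\lambda>0$. Take $J=\kappa$, $g_0=\lambda$, and $g_l=(m/\kappa)\rho_l$ for $1\le l<\kappa$. Then $g_\kappa=m(1-m/\kappa)^{\kappa-1}$. Phase $0$ is the forecast and arrives at time $0$. For $l\ge1$, the items of phase $l$ arrive uniformly in $((l-1)/\kappa,\,l/\kappa)$, so they are $\kappa$-smooth. We have
\[
\sum_{l<\kappa}g_l/\rho_l=\lambda+(\kappa-1)m/\kappa=1-m/\kappa .
\]
Lemma~\ref{lem:nested} bounds the ratio by $1-m(1-m/\kappa)^\kappa$.
\end{proof}

\section{Mixing Forecast, Stochastic and Adversarial Traffic}\label{sec:mixed}

Now the stochastic items arrive at uniformly random times, and the adversary may add any items it likes. For $\lambda\in[0,1)$ and $\mu\in[0,1-\lambda]$ define
\[
C(\lambda,\mu)=1-\mu'\Bigl(\lambda+\ln\frac{1-\lambda}{\mu'}\Bigr),\qquad\text{where }\mu'=\max\{\mu,(1-\lambda)e^{\lambda-1}\},
\]
and let $C(1,0)=1$.

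\subsection{The Algorithm}

\begin{theorem}\label{thm:mixed}
For all $\lambda,\mu\ge0$ with $\lambda+\mu\le1$ there is an online algorithm with the following guarantee. If the items of $S$ are $1$-smooth, $\Val(F)=\lambda\,\OPT$ and $\Val(S)=\mu\,\OPT$, then
\[
\E[\ALG]\ge C(\lambda,\mu)\,\OPT-O(\gamma^{1/4}B).
\]
\end{theorem}

The trader must now compete with both the largest rate and the average rate $\bar v=\frac1n\sum_kv^k$. Competing with the largest rate means investing only above a rising threshold. To compete with the average as well, the trader also invests below the threshold. It sets aside an allowance $\sigma$ for the capacity that this wastes, and releases the allowance evenly over time.

\begin{lemma}\label{lem:trader2}
Let $0\le\sigma\le h\le1$ and $u_0=e^{\sigma-h}$. There is a $1$-gentle trader with capacity $h$ such that
\[
G\ge v^{\max}-u_0-\tfrac1n\qquad\text{and}\qquad G\ge\bar v-u_0+\sigma-\tfrac1n .
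\]
\end{lemma}

\begin{proof}
The \emph{threshold} is $\phi=\min(1,u_0+G)$, where $G$ is the gain so far. In a round with rate $v$ the trader takes two steps.
\begin{enumerate}
\item If $v>\phi$, it invests $(v-\phi)/v$. This raises $\phi$ to $v$.
\item If the round is regular, it computes $q=v/\phi\le1$ and invests $p/n$. Here $p=1$ if $1-q\le\sigma$, and $p=\sigma/(1-q)$ otherwise.
\end{enumerate}
It stops for good when its total investment reaches $h$, possibly in the middle of a step. Until then, $\phi$ is at least every earlier rate and at least $u_0\ge1/e$. So the trader is $1$-gentle.

\emph{Case 1: the capacity is exhausted.}
Put $q=1$ for the investments of Step~1. Summing over all investments $b$, let $Z=\sum bq$ and $W=\sum b(1-q)$, so that $Z+W=h$. Define $L(w)=\ln w$ for $w\le1$ and $L(w)=w-1$ for $w\ge1$.

An investment $b$ in Step~1 raises $u_0+G$ by $bv$, to a value at most $v$. So it raises $L(u_0+G)$ by at least $b$. An investment $b$ in Step~2 raises $u_0+G$ by $bq\phi$. So it raises $L(u_0+G)$ by at least $\ln(1+bq)\ge bq(1-1/n)$. Since $L(w)\le w-1$ and $Z\le1$, at the end
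\[
u_0+G-1\ \ge\ \ln u_0+Z-\tfrac1n\ =\ \sigma-W-\tfrac1n .
\]
In Step~2 we have $p(1-q)\le\sigma$, so $W\le\sigma$. This gives the first inequality. We also have $p(1-q)\le1-v$, so $W\le1-\bar v$. This gives the second.

\emph{Case 2: the capacity is not exhausted.}
Step~1 ensures that $u_0+G\ge v^{\max}$. For the second inequality, note that
\begin{equation}\label{eq:u0}
u_0\ge e^{\sigma-1}\ge\Bigl(\frac{1+\sigma}{2}\Bigr)^2\ge\sigma .
\end{equation}
Let $\beta=\sigma/u_0\in[0,1]$. When Step~2 has been carried out $k$ times, let
\[
D=G-\frac1n\sum_{j\le k}v^j-(1-\beta)\Bigl(1-\frac kn\Bigr)\phi .
\]
Initially $D=\sigma-u_0$, and at the end $D=G-\bar v$. So it suffices to show that $D$ never decreases.

In either step $\phi$ rises by no more than $G$ does. Hence Step~1 does not decrease $D$. Step~2 raises $G$ by $pq\phi/n$, so it changes $D$ by at least
\[
\frac\phi n\bigl(\beta pq-q+1-\beta\bigr).
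\]
If $p=1$, the bracket is $(1-\beta)(1-q)\ge0$. Otherwise put $w=1-q>0$. Then $w$ times the bracket equals $w^2-\beta(1+\sigma)w+\beta\sigma$. This quadratic has discriminant $\beta^2\bigl((1+\sigma)^2-4u_0\bigr)$, which is at most $0$ by \eqref{eq:u0}. So the bracket is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $m=1-\lambda$ and fix $\sigma\in[0,m]$. Define
\[
u(x)=\begin{cases}e^{x+\sigma-1}&\text{if }x\le1-\sigma,\\ x+\sigma&\text{if }x\ge1-\sigma.\end{cases}
\]
Then $u'(x)=\min(1,e^{x+\sigma-1})$, so $u$ is admissible. For reserved load $x$, use the trader of Lemma~\ref{lem:trader2} with capacity $1-x$ and allowance $\min(\sigma,1-x)$.

If $x\le1-\sigma$, its guarantees give (a) and (b) of Lemma~\ref{lem:forecast} directly. If $x>1-\sigma$, they read $G\ge\bar v-x-1/n$ and $G\ge v^{\max}-1-1/n$, which again give (a) and (b). So Lemma~\ref{lem:forecast} with $K=1$ yields the ratio
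\[
1-me^{\sigma-m}+\sigma\mu .
\]
For $m=0$ this is $1$. For $m>0$ choose $\sigma=m+\ln(\mu'/m)$, which lies in $[0,m]$. Either $\mu'=\mu$ or $\sigma=0$, so the ratio equals $1-\mu'(1-\sigma)=C(\lambda,\mu)$.
\end{proof}

\subsection{Hardness of Mixed Traffic}

\begin{theorem}
For all rational $\lambda,\mu\ge0$ with $\lambda+\mu\le1$, no online algorithm has a better ratio than $C(\lambda,\mu)$, even on unweighted instances.
\end{theorem}

\begin{proof}
We may assume $m=1-\lambda>0$. Let $\nu\in[\mu,m]$ be a positive rational. Use the nested instance with $g_0=\lambda$, $g_J=\nu$ and $g_1=\dots=g_{J-1}=(m-\nu)/(J-1)$. Phase $0$ is the forecast, and phases $1,\dots,J-1$ are adversarial. All of these arrive in order at time $0$. In phase $J$, exactly $\mu NM$ items are stochastic with uniform arrival times. The others are adversarial and arrive at time $1$.

As $J\to\infty$, the sum $\sum_{l<J}g_l/\rho_l$ tends to $\lambda+\int_\nu^m d\rho/\rho$. So Lemma~\ref{lem:nested} bounds the ratio by $1-\nu(\lambda+\ln(m/\nu))$. Now let $\nu\to\mu'$.
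\end{proof}

\section{Budgeted Allocation under Arbitrary Timing Models}\label{sec:general}

In both models above, the reduction to traders lost nothing. We now show that this holds for every assumption on bounded spending profiles. In this section all items are stochastic.

Let $\mathcal P$ be any set of densities on $[0,1]$ that are bounded by $K$, and let $\alpha\colon\mathcal P\to[0,1]$. We call $\alpha$ \emph{attainable} if there is a function $\eta(\gamma)$, tending to $0$ with $\gamma$, such that for each $\gamma$ some online algorithm satisfies
\[
\E[\ALG]\ge\sum_{r:\,s_r>0}c_rs_r\,\alpha(\pi_r)-\eta(\gamma)B
\]
for every input and every benchmark whose profiles all lie in $\mathcal P$.

A \emph{scenario} consists of a division of $[0,1]$ into any number $n$ of equal slots, a finite probability space with a filtration $\mathcal F_1\subseteq\dots\subseteq\mathcal F_n$, and a random profile $\pi\in\mathcal P$ on that space. Its \emph{load} is the random variable
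\[
\Lambda=\sum_{k=1}^n\E[\pi(I_k)\mid\mathcal F_k].
\]
This is what an advertiser receives if, in each slot, it gets the amount that the benchmark is then expected to give it. Note that $\E\Lambda=1$.

\begin{theorem}\label{thm:general}
The guarantee $\alpha$ is attainable if and only if $\E\min(1,\Lambda)\ge\E\,\alpha(\pi)$ for every scenario. In that case the buffer algorithm, with suitable traders, attains it with $\eta(\gamma)=O(\sqrt K\gamma^{1/4})$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.}
Take $n=\lceil K/\eps^2\rceil$. Consider traders with capacity $1$ that ignore extra rounds, see only rates that are multiples of $1/n$, and invest at most $K/n$ per round. They form a compact convex set of finite dimension. We claim that one of them satisfies
\begin{equation}\label{eq:game}
G\ge\langle\pi,v\rangle-1+\alpha(\pi)\qquad\text{for all such rate sequences $v$ and all }\pi\in\mathcal P .
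\end{equation}
Each constraint is linear in the trader. By compactness it suffices to satisfy finitely many of them. By the minimax theorem, it then suffices to satisfy \eqref{eq:game} in expectation under any given finitely supported distribution of $(v,\pi)$.

Given such a distribution, let $\mathcal F_k$ be generated by $v^1,\dots,v^k$. Let the trader invest $\E[\pi(I_k)\mid\mathcal F_k]$ in round $k$ until its capacity runs out. Without the capacity limit, its expected gain would be $\E\langle\pi,v\rangle$. The limit costs at most $\E(\Lambda-1)^+=1-\E\min(1,\Lambda)\le1-\E\,\alpha(\pi)$. This proves the claim.

Round the actual rates up to multiples of $1/n$ before showing them to this trader. The result is a $K$-gentle trader that satisfies \eqref{eq:game} up to $1/n$ for all rates. Run the buffer algorithm with $x=0$. Since $G_r\ge s_rG_r$, Lemmas~\ref{lem:buffer} and~\ref{lem:conc} give the guarantee.

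\emph{Necessity.}
Suppose that a scenario violates the inequality. After discarding null outcomes and perturbing slightly, its outcomes $\omega$ have positive rational probabilities. Take $N$ advertisers with budget $1$. Label them with outcomes, uniformly at random subject to exactly $N\Pr[\omega]$ of them having label $\omega$.

For each advertiser with label $\omega$ and each slot $k$ with $\pi_\omega(I_k)>0$, create $M$ items. Their arrival density is $\pi_\omega$ conditioned on $I_k$. They have bid $\pi_\omega(I_k)/M$ from every advertiser whose label lies in the same atom of $\mathcal F_k$ as $\omega$, and no other bids. The benchmark gives each advertiser the items created for it. It fills every budget, its profiles are the $\pi_\omega$, and $\gamma\le1/M$.

The law of the input up to the end of slot $k$ depends on the labels only through their $\mathcal F_k$-atoms. Given this input and these atoms, the labels are uniformly distributed within each atom. The items of slot $k$ for an atom have total size $\E[\pi(I_k)\mid\mathcal F_k]$ per advertiser in that atom. Summing over $k$, the expected average load of the advertisers with label $\omega$ is at most $\Lambda(\omega)$. Hence $\E[\ALG]\le N\,\E\min(1,\Lambda)$.

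Attainability would require $\E[\ALG]\ge N\bigl(\E\,\alpha(\pi)-\eta(1/M)\bigr)$. This fails for large $M$.
\end{proof}

As an application, we improve Theorem~\ref{thm:bounded} close to random order. Let $1-\ell(\kappa)$ be the largest attainable constant when $\mathcal P$ consists of all densities bounded by $\kappa$. Theorems~\ref{thm:bounded} and~\ref{thm:boundedhard} give $\ell(\kappa)\le(1-1/\kappa)^\kappa$, with equality for integer $\kappa$.

\begin{corollary}
For $\kappa>1$ we have $\ell(\kappa)=(\kappa-1)\,\ell\bigl(\frac{\kappa}{\kappa-1}\bigr)$. In particular, the ratio $1-(\kappa-1)/e$ is attainable on $\kappa$-smooth inputs with no forecast.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:general}, $\ell(\kappa)$ is the supremum of $\E(\Lambda-1)^+=\frac12\E|\Lambda-1|$ over all scenarios. The map $\pi\mapsto(\kappa-\pi)/(\kappa-1)$ is a bijection from the densities bounded by $\kappa$ to those bounded by $\kappa/(\kappa-1)$. It replaces $\Lambda-1$ by $-(\Lambda-1)/(\kappa-1)$, which proves the identity. The last claim follows because $\ell\le1/e$.
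\end{proof}

\end{document}
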